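\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\Res}{\mathrm{Res}(\oplus)}
\newcommand{\Plain}{\mathsf{BClique}}
\newcommand{\Block}{\mathsf{BClique}_{\mathrm{block}}}

\title{Short Proofs of the Average-Case Hardness\\ of Binary-Encoded Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Rezende, Engstr\"om, Ghannane, Janett, and Riazanov showed that binary-encoded clique formulas over dense random graphs require exponentially long cutting planes refutations. We prove this theorem, with the same parameters, in about one page: two extremal choices replace the tree of coverings at the core of the original argument. We also give short, self-contained proofs of their lower bounds for bounded-depth resolution over parities and for randomized communication, both with better parameters.
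\end{abstract}

\section{Introduction}

The $k$-\textsf{Clique} problem is to decide whether a graph has $k$ pairwise adjacent vertices. It is $\mathbf{NP}$-complete~\cite{Karp} and is believed to be hard even on random graphs. Proof complexity supports this belief unconditionally, by showing that particular forms of reasoning cannot quickly certify that a clique is absent.

\subsection{Clique in Proof Complexity}

The existence of a $k$-clique can be written as a CNF formula by naming each clique member in unary or in binary. For the unary encoding, optimal average-case lower bounds are known for regular resolution~\cite{ABRLNR}. For the binary encoding, lower bounds are known for general resolution~\cite{LPRT} and for resolution over narrow DNFs~\cite{DGGM}.

De Rezende, Engstr\"om, Ghannane, Janett, and Riazanov~\cite{REGJR} recently proved that the binary encoding over dense random graphs is hard for cutting planes, for bounded-depth resolution over parities ($\Res$), and for randomized communication. Their arguments build on work on the binary pigeonhole principle (BPHP)~\cite{BW,BI,YZ}. We know of no other proofs of these three theorems.

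\subsection{Our contributions}

Our main contribution is a short proof of the cutting planes bound, which holds for all $n$, $k$, and $p$ as in \cite[Theorem~4.1]{REGJR}. In the following statements, $G$ is an Erd\H{o}s--R\'enyi graph on $N$ vertices, and its density and $k$ are chosen suitably, with the formula almost surely unsatisfiable.

\begin{theorem}[Informal]\label{inf:cp}
Semantic cutting planes needs $2^{N^{\Omega(1)}}$ lines to refute the binary-encoded clique formula of $G$.
\end{theorem}

We also reprove the other two results. For $\Res$, the shorter argument raises the admissible depth from $m^{1.5-\varepsilon}$ to $m^{2-\varepsilon}$, where $m$ is the number of variables.

\begin{theorem}[Informal]\label{inf:res}
For each constant $\varepsilon>0$, $\Res$ refutations of this formula of depth at most $m^{2-\varepsilon}$ have $2^{N^{\Omega(1)}}$ lines.
\end{theorem}

For communication, we avoid the structure theorem that \cite{REGJR} imports, and we remove a polynomial loss from the bound.

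\begin{theorem}[Informal]\label{inf:cc}
Two players who each hold half the bits of every clique member need $N^{\Omega(1)}$ bits of randomized communication to find a falsified clause.
\end{theorem}

The formal versions are Theorems~\ref{thm:cp}, \ref{thm:res}, and~\ref{thm:cc}. None of the proofs relies on a lemma of \cite{REGJR} or on any other lower bound.

\subsection{Discussion}

The only property of the graph that we use is an upper bound on the number of non-neighbors of a single vertex in certain sets. BPHP is the clique formula of a graph with the same property, so Theorems~\ref{thm:cp-det}, \ref{thm:res-det}, and~\ref{thm:cc-det} apply to it as well, with any number of pigeons.

Braun~\cite{Braun} has since proved a $\Res$ lower bound with no depth restriction for BPHP with one more pigeon than holes. Pang~\cite{Pang} derived such bounds from polynomial calculus degree. Pang's bound weakens polynomially with the number of variables, whereas the bounds below depend only logarithmically on $k$.

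\begin{problem}
Prove an exponential lower bound for $\Res$ of unrestricted depth on binary-encoded clique formulas over dense random graphs, for every $k$ polynomial in the block size.
\end{problem}

\subsection{Techniques}

\paragraph{Cutting Planes.}
We keep the outer loop of bottleneck counting~\cite{HC,Sokolov,BW,REGJR}: go through the refutation, and at each line discard the inputs of either player that have no small certificate for it. The difficulty is to show that few inputs are discarded. In \cite{REGJR}, following \cite{Sokolov,BW}, this is done by growing a tree of rectangle coverings, establishing its invariants, contracting it, and counting its nodes level by level.

We need no tree. If many rows lack a small certificate, we take a subcube in which they are most concentrated, and then the shortest of these rows in that subcube. One entry of that row gives a column with no small certificate, a contradiction. Passing to a subcube of maximal weighted density is a standard device~\cite{GLMWZ,GPW,ALWZ}, which has been combined with the nested rows of a triangle in lifting theorems~\cite{GGKS,LMMPZ,RFJNP}. Our point is that a single use of it does all the work of the tree.

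\paragraph{Bounded depth $\Res$.}
Like \cite{BI,REGJR}, we use random walks with restarts~\cite{AI} and confine a clique member to two vertices in order to control a parity~\cite{EGI}. The walk in \cite{REGJR} imitates a fixed input distribution and may fail. Ours only picks vertices compatible with its earlier picks, so there is no failure probability to estimate. The idea of adapting the walk to the refutation is due to Itsykson, Podolskii, and Shekhovtsov~\cite{IPS}, who proved a tradeoff of the same shape for lifted formulas. For the restart, a basis extension replaces the theory of closures and safe systems.

\paragraph{Randomized communication.}
Here the method is a known one. We refine the protocol by density-restoring partitions~\cite{GPW,YZ,GGJL}, and examine each pair of blocks when it is first touched, as in \cite{REGJR}. The notion of spreadness from our cutting planes proof makes the refinement short enough to prove in full.

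\section{Preliminaries}

Logarithms are to base $2$, and random objects are set in bold. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

\subsection{Graph Theory}

Our graphs have $k\ge2$ \emph{blocks} $V_1,\dots,V_k$, each a copy of $\F_2^{\log n}$, where $n\ge4$ is a power of two. A \emph{non-edge} is a pair of non-adjacent vertices in different blocks. In $\calG(n,p,k)$, vertices in different blocks are joined independently with probability $p$.

\subsection{Proof Complexity}

A \emph{semantic cutting planes} refutation of a CNF formula is a sequence of real linear inequalities ending in $0\ge1$. Each line is a bound on a variable that holds on $\{0,1\}$, or the translation of a clause, or is implied over Boolean assignments by two earlier lines. Lines of the first two kinds are \emph{axioms}.

A \emph{$\Res$ refutation} is a sequence of disjunctions of linear equations over $\F_2$ ending in the empty disjunction. Each line is a clause of the formula (an \emph{axiom}), or is implied by one earlier line (\emph{weakening}), or has the form $C\lor C'$ for earlier lines $C\lor(f=0)$ and $C'\lor(f=1)$ (\emph{resolution} on the linear form $f$). The assignments that falsify a line form an affine subspace, possibly empty. The \emph{depth} is the largest number of resolution steps on a path from the last line to an axiom. In both systems, \emph{length} is the number of lines.

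\subsection{Binary Encoding of Clique Formula}\label{sec:encoding}

The formula $\Block(G,k)$ has $k\log n$ variables, and an assignment to them is a tuple $z\in V_1\times\dots\times V_k$. For each non-edge $\{u,v\}$ with $u\in V_i$ and $v\in V_j$, it has the clause that is false exactly when $z_i=u$ and $z_j=v$. For $K\subseteq[k]$, we say that $z$ \emph{fails on $K$} if the vertices $z_i$, $i\in K$, span a non-edge.

The formula $\Plain(G,k)$ instead lets each member range over all $N=kn$ vertices, and forbids equal or non-adjacent members. Use $\log k$ bit positions to name the block of a vertex, and fix these bits of the $i$th member so that it lies in $V_i$. This restricts $\Plain(G,k)$ to $\Block(G,k)$. Restrictions do not increase length, depth, or communication cost, so it suffices to treat the block encoding, as in \cite{REGJR}.

For the informal theorems, take $p=1-n^{-1/3}$ and a power of two $k=\Theta(n^{1/3}\log n)$ with $(1-p)(k-1)\ge4\ln N$. The expected number of $k$-cliques is then at most $N^ke^{-(1-p)k(k-1)/2}\le N^{-k}$, so the formula is a.a.s.\ unsatisfiable. It has $m=n^{1/3+o(1)}$ variables.

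\subsection{Communication Complexity}

Write $z_i=(x_i,y_i)$, where $x_i$ consists of the first $\lfloor(\log n)/2\rfloor$ bits. Alice holds $x=(x_1,\dots,x_k)\in X$ and Bob holds $y=(y_1,\dots,y_k)\in Y$, and we identify $z$ with $(x,y)$. Each leaf of a deterministic protocol names a clause. A randomized protocol is a distribution over deterministic ones that, on every input, names a falsified clause with at least some constant probability. Its \emph{cost} is the largest number of bits sent.

\section{Density Properties of Random Graphs}

A \emph{fiber} is the set of vertices in a block that have a prescribed first half, or a prescribed second half. Its size is between $\sqrt{n/2}$ and $\sqrt{2n}$.

\begin{definition}
A graph is \emph{$\delta$-fiber-dense} if, for every fiber $Q$, each vertex outside the block of $Q$ has at most $\delta|Q|$ non-neighbors in $Q$. It is \emph{$\delta$-block-dense} if this holds whenever $Q$ is a whole block.
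\end{definition}

Fiber density is the almost-completeness of \cite{REGJR}, stated for both halves. We use it in the following form.
\begin{itemize}
\item[$(\star)$] Let $i\ne j$. If three of $x_i,y_i,x_j,y_j$ are fixed and the fourth is uniform, then $(x,y)$ fails on $\{i,j\}$ with probability at most $\delta$.
\end{itemize}

\begin{lemma}\label{lem:random}
For any $k$ and $p$, the graph $\bm G\sim\calG(n,p,k)$ is a.a.s.\ $\delta$-fiber-dense and $\delta'$-block-dense, where
\[
\delta=6(1-p)+\frac{5\log(kn)}{\sqrt n},\qquad \delta'=6(1-p)+\frac{3\log(kn)}{n}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be a fiber or a block, let $u$ be a vertex of another block, and put $t=|Q|$ and $s=\lceil6t(1-p)+3\log(kn)\rceil$. The probability that $u$ has at least $s$ non-neighbors in $Q$ is at most
\[
\binom ts(1-p)^s\le\Bigl(\frac{et(1-p)}{s}\Bigr)^s\le2^{-s}\le(kn)^{-3}.
\]
There are $O(k^2n^{3/2})$ pairs $(u,Q)$. So a.a.s., for each of them, the fraction of non-neighbors is below $6(1-p)+3\log(kn)/t$.
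\end{proof}

\section{Lower Bound for Cutting Planes}\label{sec:cp}

\begin{theorem}\label{thm:cp}
For any $k$ and any $p\in[0,1]$, if $\bm G\sim\calG(n,p,k)$, then a.a.s.\ every semantic cutting planes refutation of $\Block(\bm G,k)$ has length
\[
\exp\left(\Omega\left(\min\left(\frac1{\sqrt{1-p}},\ \frac{n^{1/4}}{\sqrt{\log(kn)}}\right)\right)\right).
\]
\end{theorem}

This implies \cite[Theorem~4.1]{REGJR}. With the parameters of Section~\ref{sec:encoding}, the bound is $2^{\Omega(n^{1/6})}$, which gives Theorem~\ref{inf:cp}. Since a refutation has at least two lines, Theorem~\ref{thm:cp} follows from Lemma~\ref{lem:random} and the next statement with $q=\lfloor1/\sqrt{8\delta}\rfloor$.

\begin{theorem}\label{thm:cp-det}
Let $G$ be $\delta$-fiber-dense, and let $q\ge0$ be an integer with $8q^2\delta\le1$. Then every semantic cutting planes refutation of $\Block(G,k)$ has length at least $2^{q-1}$.
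\end{theorem}

We may assume $q\ge2$. Call a set of assignments \emph{$q$-narrow} if there is one set of at most $q$ blocks on which all of them fail. This property passes to subsets, and a union of two $q$-narrow sets is $2q$-narrow. The \emph{rows} and \emph{columns} of $T\subseteq X\times Y$ are its intersections with the sets $\{x\}\times Y$ and $X\times\{y\}$.

\begin{lemma}\label{lem:halve}
Let $A\subseteq X$ and $B\subseteq Y$, and let $T=\{(x,y)\in A\times B: a(x)<b(y)\}$ for real functions $a$ and $b$. If every column of $T$ is $2q$-narrow, then all but at most $2^{-q}|X|$ rows of $T$ are $q$-narrow. The same holds with the two sides exchanged.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cp-det}]
Suppose a refutation has $L<2^{q-1}$ lines, and let $T_t$ be the set of assignments violating line $t$. By linearity, $T_t$ is defined by an inequality $a(x)<b(y)$. Start with $A=X$ and $B=Y$. For $t=1,\dots,L$, we shrink $A$ and $B$ so that all rows and columns of $T_t\cap(A\times B)$ become $q$-narrow. Later steps preserve this.

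Before step $t$, these rows and columns are already $2q$-narrow. Indeed, if line $t$ is an axiom, then $T_t$ is $2$-narrow, and otherwise $T_t\subseteq T_r\cup T_s$ for some $r,s<t$. By Lemma~\ref{lem:halve}, it suffices to delete at most $2^{-q}|X|$ elements of $A$ and $2^{-q}|Y|$ elements of $B$.

At the end, $|A|>|X|/2$ and $|B|>|Y|/2$. Since $T_L=X\times Y$, the set $\{x\}\times B$ is $q$-narrow for any $x\in A$. But by $(\star)$, the fraction of $y\in Y$ for which $(x,y)$ fails on a given set of at most $q$ blocks is at most $\binom q2\delta<1/2$, a contradiction.
\end{proof}

It remains to prove Lemma~\ref{lem:halve}. A \emph{subcube} $C\subseteq X$ is obtained by prescribing $x_i$ for all $i$ in a set $\fix(C)\subseteq[k]$. For $W\subseteq X$, let
\[
\omega(W,C)=2^{-|\fix(C)|}\cdot\frac{|W\cap C|}{|C|}.
\]
A nonempty set $W\subseteq C$ is \emph{spread in $C$} if $\omega(W,C')\le\omega(W,C)$ for all subcubes $C'\subseteq C$. These definitions, and the next lemma, apply equally to $Y$.

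\begin{lemma}\label{lem:spread}
Let $G$ be $\delta$-fiber-dense and let $W$ be spread in $C$. For every $y\in Y$ and every pair of blocks $\{i,j\}\not\subseteq\fix(C)$, the assignment $(x,y)$ fails on $\{i,j\}$ for at most $4\delta|W|$ elements $x\in W$.
\end{lemma}

\begin{proof}
By $(\star)$, at most $\delta|C|$ elements $x\in C$ give a failure. They form a disjoint union of subcubes $C'$ with $\fix(C')=\fix(C)\cup\{i,j\}$. By spreadness, $W$ has density at most $4|W|/|C|$ in each of these.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Let $W\subseteq A$ be the set of $x$ whose row is not $q$-narrow, and suppose that $|W|>2^{-q}|X|$. Choose a subcube $C$ maximizing $\omega(W,C)$, and put $I=\fix(C)$ and $W'=W\cap C$. Then $W'$ is spread in $C$. Also $|I|<q$, because
\[
2^{-|I|}\ge\omega(W,C)\ge\omega(W,X)>2^{-q}.
\]
Choose $x^*\in W'$ maximizing $a$. Its row is not $q$-narrow, so some $(x^*,y)\in T$ does not fail on $I$. For every $x\in W'$ we now have two facts:
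\begin{itemize}
\item $(x,y)\in T$, since $a(x)\le a(x^*)<b(y)$;
\item $(x,y)$ does not fail on $I$, since $x$ and $x^*$ agree on $I$.
\end{itemize}
The whole column of $y$ fails on some set $K$ of at most $2q$ blocks. Hence, for every $x\in W'$, the assignment $(x,y)$ fails on a pair $\{i,j\}\subseteq K$ that is not contained in $I$. Lemma~\ref{lem:spread} gives
\[
1\le\binom{2q}2\cdot4\delta<8q^2\delta\le1,
\]
a contradiction. To exchange the sides, rewrite $a(x)<b(y)$ as $-b(y)<-a(x)$.
\end{proof}

\section{Lower Bound for Bounded Depth Resolution over Parities}

This section is independent of Section~\ref{sec:cp}.

\begin{theorem}\label{thm:res}
For any $k$ and any $p\in[0,1]$, let $\bm G\sim\calG(n,p,k)$ and $R=\min\bigl(1/(1-p),\,n/\log(kn)\bigr)$. Then a.a.s.\ every $\Res$ refutation of $\Block(\bm G,k)$ of length $S$ and depth $D$ satisfies
\[
D=\Omega(R)\qquad\text{and}\qquad D\log S=\Omega(R^2).
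\]
\end{theorem}

Multiplying the two bounds gives $D\sqrt{\log S}=\Omega(R^{3/2})$. Suppose $p\ge1-n^{-\gamma}$ and $k<\exp(n^{o(1)})$. Then this is $\Omega(n^{3\gamma/2})$ for $\gamma<1$, and at least $n^{3/2-o(1)}$ for $\gamma\ge1$. As $3\gamma/2\ge(1+\gamma)/2$ for $\gamma\ge1/2$, all three cases of \cite[Theorem~5.1]{REGJR} follow. With the parameters of Section~\ref{sec:encoding}, depth $D\le m^{2-\varepsilon}$ forces $\log S\ge n^{\varepsilon/3-o(1)}$, which gives Theorem~\ref{inf:res}.

Theorem~\ref{thm:res} is trivial for bounded $R$. Otherwise it follows from Lemma~\ref{lem:random} and the next statement.

\begin{theorem}\label{thm:res-det}
Let $G$ be $\delta$-block-dense, and let $d\ge1$ be an integer with $32d\delta\le1$. Then every $\Res$ refutation of $\Block(G,k)$ of length $S$ has depth at least $\max\bigl(d,\,d^2/(2\log S)\bigr)$.
\end{theorem}

\subsection{Frames}

A vertex is \emph{compatible} with a set $M$ if it forms no non-edge with a vertex of $M$. If $|M|\le4d$, then each block has at least $7n/8$ vertices compatible with $M$. We use nothing else about $G$.

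\begin{definition}
A \emph{frame} is an affine subspace $F\subseteq V_1\oplus\dots\oplus V_k$, together with a set $I$ of \emph{bound} blocks and sets $M_i\subseteq V_i$ of at most two vertices for $i\in I$, such that:
\begin{enumerate}
\item[(a)] $z_i\in M_i$ for all $z\in F$ and $i\in I$;
\item[(b)] $M=\bigcup_{i\in I}M_i$ spans no non-edge;
\item[(c)] each assignment to the unbound blocks extends to exactly one point of $F$.
\end{enumerate}
Its \emph{size} is $|I|$. It \emph{falsifies} a line if all its points do.
\end{definition}

No frame falsifies an axiom. Indeed, by (c) both blocks of the axiom would be bound, and then (a) would contradict (b).

\begin{lemma}\label{lem:phase}
Suppose a frame $F_0$ of size $s\le d$ falsifies a line of the refutation. Then a path with $d$ resolution steps leads from this line to one that is falsified by a frame of size at most $s+2\log S$.
\end{lemma}

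\begin{proof}[Proof of Theorem~\ref{thm:res-det}]
The whole space is a frame of size $0$ that falsifies the last line. Starting there, we can apply Lemma~\ref{lem:phase} successively $\lfloor d/(2\log S)\rfloor+1$ times. Concatenate the resulting paths.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:phase}}

\paragraph{The walk.}
We maintain a line and a frame $F\subseteq F_0$ that falsifies it, so the line is never an axiom. At a weakening step we move to the premise. At a resolution step on $f$, we first make $f$ constant on $F$, and then move to the premise that $F$ falsifies. We stop after $d$ resolution steps.

Suppose $f$ is not yet constant on $F$. By (c), on $F$ we have $f(z)=g(z_j)+h(z)$, where $j$ is an unbound block, $g$ is a nonzero linear form, and $h$ is an affine function of the other unbound blocks. Fix $e_j\in V_j$ with $g(e_j)=1$, and let
\[
\varphi(z)=z_j+h(z)e_j .
\]
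The map $\varphi\colon F\to V_j$ is affine and onto, and $f=g\circ\varphi$ on $F$. Choose $\bm u\in V_j$ uniformly subject to both $\bm u$ and $\bm u+e_j$ being compatible with $M$. At most $2d$ blocks are ever bound, so there are at least $3n/4$ choices. Replace $F$ by
\[
\bm F'=\{z\in F:\varphi(z)=\bm u\}.
\]
On this set, $z_j=\bm u+h(z)e_j$ and $f=g(\bm u)$. So it is a frame with the new bound block $j$ and $M_j=\{\bm u,\bm u+e_j\}$, and $f$ is constant on it.

\paragraph{Some endpoint has small codimension.}
Some line is the endpoint of the walk with probability at least $1/S$. Let $A$ be the affine subspace that falsifies it, and put $\rho(F)=|A\cap F|/|F|$. We claim that each replacement satisfies
\[
\Exp\sqrt{\rho(\bm F')}\le\sqrt{\rho(F)}.
\]
This is clear if $A\cap F=\emptyset$. Otherwise, let $t$ be the codimension of $\varphi(A\cap F)$ in $V_j$. The nonempty level sets of an affine map have equal size. Thus $\rho(\bm F')=2^t\rho(F)$ if $\bm u\in\varphi(A\cap F)$, and $\rho(\bm F')=0$ if not. For $t=0$ the value does not change. For $t\ge1$ the expectation is at most $\frac43\,2^{-t}\,2^{t/2}\sqrt{\rho(F)}\le\sqrt{\rho(F)}$, proving the claim.

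Whenever the walk ends at the chosen line, the final frame has $\rho=1$. Therefore $1/S\le\sqrt{\rho(F_0)}$, that is, $A\cap F_0$ has codimension $r\le2\log S$ in $F_0$.

\paragraph{The restart.}
Fix a run that ends at the chosen line, with final frame $F\subseteq A$, and fix $z\in F$. Let $I_0$ and $M^0$ be the bound blocks and the vertex set of $F_0$. Let $J$ be the set of blocks bound during the run, so that $M_i=\{z_i,z_i+e_i\}$ for $i\in J$. Using (c), identify $F_0$ with $\bigoplus_{j\notin I_0}V_j$, and write $A\cap F_0=z+\ker\pi$ for a linear map $\pi$ to $\F_2^r$.

Choose $K\subseteq J$ and vectors $w_i\in V_i$ for $i\in K$, with $|K|$ as large as possible, such that:
\begin{enumerate}
\item[(i)] the $\pi(w_i)$ are linearly independent, and their span $H$ contains $\pi(e_i)$ for all $i\in J$;
\item[(ii)] $M^*=M^0\cup\{z_i:i\in J\}\cup\{z_i+w_i:i\in K\}$ spans no non-edge.
\end{enumerate}
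Such a choice exists: select a basis from among the $\pi(e_i)$ and set $w_i=e_i$. Note that $|K|\le r$ and $|M^*|\le4d$.

We claim that $\pi(V_j)\subseteq H$ for every $j\notin I_0\cup K$.
\begin{itemize}
\item Let $j\notin J$ and $w\in V_j$. By (a) and (c), $F$ contains a point $z+w+\sum_{i\in J}c_ie_i$. This point lies in $A$, so $\pi(w)=\sum_{i\in J}c_i\pi(e_i)\in H$.
\item Let $j\in J$ and suppose $\pi(V_j)\not\subseteq H$. Then at least $n/2$ vectors $w\in V_j$ have $\pi(w)\notin H$, while at least $7n/8$ have $z_j+w$ compatible with $M^*$. A vector with both properties lets us add $j$ to $K$, contradicting maximality.
\end{itemize}
By the claim and (i), every $w\in\bigoplus_{j\notin I_0\cup K}V_j$ has unique coefficients $c_i$ with $\pi(w+\sum_{i\in K}c_iw_i)=0$. Together with (ii), this shows that
\[
\bigl\{z'\in A\cap F_0:\ z'_i\in\{z_i,z_i+w_i\}\text{ for all }i\in K\bigr\}
\]
is a frame with bound blocks $I_0\cup K$. It lies in $A$ and has size at most $s+2\log S$. \qed

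\section{Lower Bound for Randomized Communication}

\begin{theorem}\label{thm:cc}
For any $k$ and any $p\in[0,1]$, if $\bm G\sim\calG(n,p,k)$, then a.a.s.\ every randomized protocol that finds a falsified clause of $\Block(\bm G,k)$ has cost
\[
\Omega\left(\min\left(\frac1{\sqrt{1-p}},\ \frac{n^{1/4}}{\sqrt{\log(kn)}}\right)\right).
\]
\end{theorem}

Each term of the minimum exceeds its counterpart in \cite[Theorem~6.1]{REGJR} by a factor of at least $n^{0.025}$. With the parameters of Section~\ref{sec:encoding}, the bound is $\Omega(n^{1/6})$, which gives Theorem~\ref{inf:cc}. A protocol of cost $0$ succeeds on a uniform input with probability at most $n^{-2}$. So, after fixing the coins, Theorem~\ref{thm:cc} follows from Lemma~\ref{lem:random} and the next statement.

\begin{theorem}\label{thm:cc-det}
Let $G$ be $\delta$-fiber-dense. If a deterministic protocol of cost $c\ge1$ finds a falsified clause of $\Block(G,k)$ with probability $\eta>0$ on a uniform input, then $c\ge\eta^{3/2}/(13\sqrt\delta)$.
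\end{theorem}

\subsection{Refining the Protocol}

Pad the protocol so that it always sends $c$ bits. For $t=0,\dots,c$, we partition $X\times Y$ into \emph{cells} $A\times B$ on which the first $t$ bits are constant. Each cell comes with subcubes $C^X$ and $C^Y$ in which $A$ and $B$, respectively, are spread in the sense of Section~\ref{sec:cp}. At time $0$ we take $A=C^X=X$ and $B=C^Y=Y$.

Suppose Alice speaks next in the cell $A\times B$; the case of Bob is symmetric. Leave $B$ and $C^Y$ unchanged, and split $A$ into two sets according to her bit. Decompose each of them greedily. While the remainder $P$ is nonempty, choose a subcube $C\subseteq C^X$ maximizing $\omega(P,C)$, create the cell $(P\cap C)\times B$ with subcubes $C$ and $C^Y$, and remove $P\cap C$ from $P$. By maximality, $P\cap C$ is spread in $C$.

For a uniform input, let $\bm K_t=\fix(C^X)\cup\fix(C^Y)$ for its cell at time $t$. These sets grow with $t$.

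\begin{lemma}\label{lem:few}
$\Exp|\bm K_c|\le3c$.
\end{lemma}

\begin{proof}
The potential $-\log\omega(A,C^X)-\log\omega(B,C^Y)$ starts at $0$ and is at least $|\bm K_t|$ at time $t$. Consider a step by Alice. For $x\in A$, let $P_x$ be the remainder just before $x$ is removed, and let $C$ be the subcube then chosen. We have
\[
\omega(P_x\cap C,C)\ge\omega(P_x,C^X)=\omega(A,C^X)\cdot|P_x|/|A|,
\]
so the potential rises by at most $\log(|A|/|P_x|)$. Within each of the two sets the remainders are nested, so for any $\tau>0$ at most $2\tau|A|$ elements $x\in A$ have $|P_x|\le\tau|A|$. The expected rise is therefore at most $\int_0^\infty\min(1,2^{1-s})\,ds=1+\log e<3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cc-det}}

Let $r=6c/\eta$. If the protocol succeeds, one of the following three events occurs.

\paragraph{Many blocks are touched.}
By Lemma~\ref{lem:few} and Markov's inequality, $|\bm K_c|>r$ with probability at most $\eta/2$.

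\paragraph{Few blocks are touched, and the input fails on them.}
This is the event that $|\bm K_c|\le r$ and the input fails on $\bm K_c$. Say that a pair $\{i,j\}$ \emph{enters} at the first time $t$ with $\{i,j\}\subseteq\bm K_t$. Whether it enters at time $t$ is determined by the cell at time $t$. If it does, the player who was silent in step $t$ has a subcube that does not fix both $i$ and $j$. Conditioned on that cell, the two inputs are independent and uniform on its sides. So by Lemma~\ref{lem:spread}, the input fails on $\{i,j\}$ with conditional probability at most $4\delta$.

On any input, at most $r^2/2$ pairs enter at times $t$ with $|\bm K_t|\le r$. The expected number of these on which the input fails is thus at most $2\delta r^2$, and this bounds the probability of the event.

\paragraph{The answer is correct and involves an untouched block.}
The final cell determines the answer. If the two blocks of the answer are not both in $\bm K_c$, then by Lemma~\ref{lem:spread} it is correct with conditional probability at most $4\delta$.

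\medskip
Adding the three bounds gives $\eta\le\eta/2+2\delta r^2+4\delta\le\eta/2+76\,\delta c^2/\eta^2$. Hence $c^2\ge\eta^3/(152\,\delta)$, as required. \qed

\end{document}
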